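\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\V}{{\mathcal V}}
\newcommand{\PS}{{\mathcal P}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\isom}{\simeq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Zerodivisors without weak factorization]
{Zerodivisors in the Grothendieck ring of varieties
without weak factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

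\maketitle

\section{The Grothendieck ring}
\label{statement}

Throughout, $k$ is a field of characteristic zero,
and a {\em variety} is a reduced separated $k$-scheme of finite type.
The Grothendieck ring $K_0(\V_k)$ has one additive generator $[X]$
for each isomorphism class of varieties,
and one relation $[X]=[Y]+[X-Y]$ for each closed subvariety $Y \subseteq X$.
Its multiplication comes from the product over $k$.
We give a short proof of Poonen's theorem~\cite{poonen}.

\begin{theorem}
\label{main}
For every field $k$ of characteristic zero,
the ring $K_0(\V_k)$ contains two nonzero elements whose product is zero.
\end{theorem}

One has to find a product that vanishes,
and then show that its factors do not.
For the first task, \cite{poonen} uses a modular abelian surface,
whose endomorphism ring is determined with the help of tables and a computer.
Treating algebraically closed fields separately
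lets us use a $2 \times 2$ matrix instead.

The depth lies in the second task.
Poonen's proof, like the later constructions of zerodivisors
in~\cite{ekedahl}, \cite{borisov} and~\cite{becerra-lupercio},
handles it with the theorem of Larsen and Lunts~\cite{larsen-lunts}
or that of Bittner~\cite{bittner}.
Both of these need the weak factorization theorem~\cite{akmw}
in addition to resolution of singularities.
We use neither of them, and we use no motives.
Our invariant is the Euler characteristic of a single sheaf,
so its additivity comes from a long exact sequence.
Apart from textbook facts, the only input is Hironaka's theorem.

\section{Elliptic curves with isomorphic squares}
\label{curves}

Let $\OO=\Z[\sqrt{-5}]$, the ring of integers of $\Q(\sqrt{-5})$.
The ideal $I=(2,1+\sqrt{-5})$ has index $2$.
It is not principal, since $a^2+5b^2=2$ has no solution in integers.
Poonen remarks in~\cite{poonen} that this ring suffices when $k=\C$;
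the next lemma makes his example explicit.

\begin{lemma}
\label{squares}
If $k$ is algebraically closed,
then there are elliptic curves $A$ and $B$ over $k$
with $A \times A \isom B \times B$, with $\End(B) \isom \OO$,
and with $\Hom(A,B) \isom I$ as an $\OO$-module.
\end{lemma}

\begin{proof}
Over $\C$, take $A=\C/\OO$ and $B=\C/I$.
Then $\End(B)=\{z : zI \subseteq I\}=\OO$
and $\Hom(A,B)=\{z : z\OO \subseteq I\}=I$.
The matrix
$$\begin{pmatrix} 2 & 1+\sqrt{-5} \\ 1-\sqrt{-5} & 2 \end{pmatrix}$$
has determinant $-2$,
so it maps $\OO \oplus \OO$ onto a sublattice of index $4$.
Its entries lie in $I$, so this sublattice is $I \oplus I$.
Hence it induces an isomorphism $A \times A \to B \times B$.

Elliptic curves with complex multiplication
have models over $\Qbar$ \cite[II.2]{silverman},
and groups of homomorphisms between abelian varieties over $\Qbar$
do not change under field extension \cite[Theorem~3.19]{conrad}.
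The three assertions therefore hold over $\Qbar$, and then over $k$.
\end{proof}

\section{Envelopes and cohomology}
\label{envelopes}

Let $\PS$ be the category of projective $k$-schemes.
For smooth connected $X \in \PS$, a {\em tower} over $X$
is a composite $X_n \to \dots \to X_0=X$, with $n \ge 0$,
of blowups along smooth connected centers of positive codimension.
We use Hironaka's theorem in the following two forms
(see \cite{hironaka} or \cite[Chapter~3]{kollar}).
\begin{itemize}
\item[(H1)] Each integral $X \in \PS$ receives a birational morphism
from a smooth connected projective variety.
\item[(H2)] Each rational map from a smooth connected $X \in \PS$
to an object of $\PS$ becomes a morphism on some tower over $X$.
\end{itemize}

Call a finite family $\{Y_j \to X\}$ in $\PS$ a {\em covering}
if $\coprod Y_j(K) \to X(K)$ is surjective for every field $K \supseteq k$.
(The morphism $\coprod Y_j \to X$ is then known as an {\em envelope}.)
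Coverings are stable under base change and composition,
so they define a Grothendieck topology on $\PS$.
Every $X$ is covered by its reduced irreducible components;
in particular, $\varnothing$ is covered by the empty family.
A tower is a covering,
because the fiber of each of its blowups over a $K$-point
is a projective space over $K$.

Let $R$ be a commutative noetherian ring,
let $F$ be a contravariant functor from $\PS$ to $R$-modules,
and let $\FF$ be the associated sheaf.
We abbreviate $H^i(X,\FF)$ to $H^i(X)$.
As on any site \cite{stacks},
a class in $H^i(X)$ with $i>0$ vanishes on some covering of $X$,
and $H^i(X)=\Ext^i(R[X],\FF)$,
where $R[X]$ is the sheaf associated to the presheaf
sending $T$ to the free $R$-module on $X(T)$.

The next two lemmas adapt arguments of Suslin and Voevodsky
for the cdh topology; compare \cite[Lectures~12 and~13]{mvw}.

\begin{lemma}
\label{sequence}
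Let $p \colon X' \to X$ be a morphism in $\PS$,
let $Z \subseteq X$ be a closed subscheme, and let $Z'=X' \times_X Z$.
Suppose that $X'-Z' \to X-Z$ is bijective on $K$-points
for every field $K \supseteq k$.
Then there is an exact sequence
$$\cdots \to H^{i-1}(Z') \to H^i(X) \to H^i(X') \oplus H^i(Z)
\to H^i(Z') \to \cdots.$$
\end{lemma}

\begin{proof}
It suffices to show that
$$0 \to R[Z'] \xrightarrow{\,c \,\mapsto\, (c,-pc)\,} R[X'] \oplus R[Z]
\xrightarrow{\,(a,b) \,\mapsto\, pa+b\,} R[X] \to 0$$
is exact, and then to apply $\Ext^*(-,\FF)$.
Exactness on the right holds because $X'$ and $Z$ cover $X$.
Since every object is covered by integral ones,
exactness at the other two places may be checked on the presheaves,
evaluated at an integral $T$.
On the left it is clear.
If $f \in X'(T)-Z'(T)$, then $f$ sends the generic point of $T$ into $X'-Z'$.
So $pf$ determines $f$ at the generic point, and hence everywhere.
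Thus $p$ maps $X'(T)-Z'(T)$ injectively into $X(T)-Z(T)$.
Consequently $pa+b=0$ forces $a$ to be supported on $Z'(T)$,
which is exactness in the middle.
\end{proof}

Since $H^*(\varnothing)=0$, two special cases are
$H^*(X)=H^*(X_{\mathrm{red}})$ and
$H^*(X_1 \amalg X_2)=H^*(X_1) \oplus H^*(X_2)$.

Call $F$ {\em admissible} if, for every smooth connected $X \in \PS$,
the module $F(X)$ is finitely generated,
and $F(X) \to F(X')$ is bijective whenever $X' \to X$
is a tower or the projectivization of a nonzero vector bundle.

\begin{lemma}
\label{vanishing}
Suppose that $F$ is admissible and that $X \in \PS$ is smooth and connected.
Then $F(X) \to H^0(X)$ is bijective, and $H^i(X)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Given a covering $\{Y_j \to X\}$,
the generic point of $X$ lifts to some $Y_j$.
By (H2), some tower $X' \to X$ then factors through $Y_j$.
So anything that vanishes on a covering of $X$,
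or comes from $F$ on such a covering, does the same on a tower.

In particular, an element of the kernel of $F(X) \to H^0(X)$
vanishes on a tower, so it is zero by admissibility.
Likewise, the pullback of $s \in H^0(X)$ to some tower $X'$
comes from an element $t \in F(X')=F(X)$.
Since $X' \to X$ is a covering, $s$ is the image of $t$.

For $i>0$ we use induction on $\dim X$.
Let $X' \to X$ be the blowup along a smooth connected $Z \ne X$.
The exceptional divisor $Z'$ is a projective bundle over $Z$,
and both have dimension less than $\dim X$.
Hence $H^j(Z) \to H^j(Z')$ is bijective for all $j$:
for $j=0$ it is $F(Z) \to F(Z')$, and for $j>0$ both sides vanish.
By Lemma~\ref{sequence}, $H^i(X) \to H^i(X')$ is injective.
The same argument applies at each stage of a tower.
But every class in $H^i(X)$ vanishes on a covering,
and therefore on a tower.
Thus $H^i(X)=0$.
\end{proof}

\begin{rem}
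This is the step that makes weak factorization unnecessary.
To kill a cohomology class it is enough to {\em dominate}
a birational morphism by a tower; one does not have to factor it.
\end{rem}

\section{Euler characteristics}
\label{euler}

Let $G_0(R)$ be the Grothendieck group of finitely generated $R$-modules,
with relations given by short exact sequences.

\begin{lemma}
\label{invariant}
If $F$ is admissible, then there is a group homomorphism
$\chi \colon K_0(\V_k) \to G_0(R)$
sending $[X]$ to $[F(X)]$ for every smooth connected projective variety $X$.
\end{lemma}

\begin{proof}
We first show, by induction on dimension,
that $\bigoplus_i H^i(X)$ is finitely generated for every $X \in \PS$.
Assume that $X \ne \varnothing$, and let $X'$ be the disjoint union
of resolutions (H1) of its reduced irreducible components.
Then $X' \to X_{\mathrm{red}}$ is an isomorphism over a dense open set,
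so Lemma~\ref{sequence} applies with $Z$ and $Z'$ of dimension
less than $\dim X$.
The claim holds for $X'$ by Lemma~\ref{vanishing},
and for $Z$ and $Z'$ by induction, so it holds for $X$.

We may therefore define $e(X)=\sum_i (-1)^i [H^i(X)] \in G_0(R)$.
This depends only on $X_{\mathrm{red}}$,
and it equals $[F(X)]$ if $X$ is smooth and connected.
In the situation of Lemma~\ref{sequence},
\begin{equation}
\label{excision}
e(X)-e(Z)=e(X')-e(Z').
\end{equation}

Given a quasi-projective variety $U$,
embed it as an open subset of a projective variety $X$,
and put $\chi(U)=e(X)-e(X-U)$.
If $X_1$ and $X_2$ are two choices,
let $X'$ be the closure of the diagonal copy of $U$ in $X_1 \times X_2$.
That copy is closed in $U \times X_2$ and in $X_1 \times U$,
so it is the full preimage of $U$ under each projection $X' \to X_i$.
By~\eqref{excision}, $X_1$ and $X_2$ give the same value as $X'$.
Thus $\chi(U)$ is well defined.
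If $V$ is closed in $U$, then $V$ is open
in the closed subset $W=V \cup (X-U)$ of $X$, and
$$\chi(U-V)+\chi(V)=\bigl(e(X)-e(W)\bigr)+\bigl(e(W)-e(X-U)\bigr)=\chi(U).$$

By noetherian induction, $\chi$ is then additive
over finite partitions of $U$ into locally closed subvarieties:
some piece contains a nonempty open subset of $U$, which we remove.
For an arbitrary variety, define $\chi$ by summing
over a finite partition into quasi-projective locally closed pieces.
Any two such partitions have a common refinement,
so this is well defined, and it respects the relations of $K_0(\V_k)$.
\end{proof}

\begin{rem}
Lemma~\ref{invariant} also follows from~\cite{bittner},
at the price of weak factorization.
The idea of constructing invariants of $K_0(\V_k)$ by descent
is due to Gillet and Soul\'e~\cite{gillet-soule}
and to Guill\'en and Navarro Aznar~\cite{guillen-navarro}.
They attach a complex of Chow motives to each variety,
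using Gersten complexes in algebraic $K$-theory
and cubical hyperresolutions, respectively,
and the two invariants used below can be extracted from that complex.
See~\cite{annala} for an approach through motivic homotopy theory.
For an admissible $F$, Lemma~\ref{vanishing} replaces these constructions.
\end{rem}

\section{Zerodivisors}
\label{zerodivisors}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $k$ is not algebraically closed.
Then it has a Galois extension $L$ of finite degree $n>1$.
Since $L \otimes_k L \isom L^n$,
the class $x=[\Spec L]$ satisfies $x(x-n)=0$.
Apply Lemma~\ref{invariant} with $R=\Z$ to the constant functor $F=\Z$.
In $G_0(\Z)=\Z$ we get $\chi(x)=1$ and $\chi(x-n)=1-n$,
so neither factor is zero.

Now suppose that $k$ is algebraically closed.
The curves of Lemma~\ref{squares} satisfy
$$([A]-[B])([A]+[B])=[A \times A]-[B \times B]=0.$$
Take $R=\OO=\End(B)$, and let $F(X)$ be the $\OO$-module
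of morphisms $X \to B$ modulo constant morphisms.
For smooth connected $X$ this is $\Hom(\Alb X,B)$,
which is finitely generated.
Blowups along smooth centers and projective bundles
leave the Albanese variety unchanged, so $F$ is admissible.
Moreover, $F(A) \isom I$ and $F(B) \isom \OO$.
Because $\OO$ is a Dedekind domain,
there is an isomorphism $G_0(\OO) \isom \Z \oplus \Pic(\OO)$
sending each nonzero ideal $J$ to $(1,\cl J)$,
where $\cl J$ is its ideal class \cite[Chapter~II]{weibel}.
Lemma~\ref{invariant} now gives
$$\chi([A]-[B])=(0,\cl I), \qquad \chi([A]+[B])=(2,\cl I).$$
Since $I$ is not principal, neither factor is zero.
\end{proof}

\begin{rem}
The zerodivisors $[\Spec L]$ are well known;
for finitely generated $k$ they appear in~\cite{naumann}.
The use of the Albanese variety is Poonen's idea.
Over $\C$, the invariant with values in $\Pic(\OO)$ is a special case of
\cite[Proposition~4.1]{becerra-lupercio},
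which follows work of Efimov and Ganz
and is proved there by means of Bittner's theorem.
\end{rem}

\end{document}
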